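\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Sobolev regularity for nonlocal equations with VMO coefficients]
{A short proof of Sobolev regularity for linear nonlocal equations
with VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Nowak's theorem that weak solutions of linear
nonlocal equations of order $2s$, with a coefficient that is VMO or small in
BMO, belong to $W^{t,p}_{loc}$ for $s\le t<\min\{2s,1\}$ and $p\ge2$ whenever
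the right-hand side lies in the Lebesgue space predicted by scaling. We test the
equation with the translates and dilates of one bump function and insert the
result into Calder\'on's reproducing formula. The error is small by Schur's test
and is removed by a Neumann series. No comparison problem, energy estimate or
earlier regularity theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal equations}
Let $s\in(0,1)$, let $n>2s$ and let $\Omega\subset\R^n$ be open. The subject of
this paper is the equation
\begin{equation}\label{eq}
L_Au=f\quad\text{in }\Omega,\qquad
L_Au(y):=p.v.\int_{\R^n}A(y,z)\frac{u(y)-u(z)}{|y-z|^{n+2s}}\,dz .
\end{equation}
The coefficient is taken from the class $\mathcal L_0(\Lambda)$, $\Lambda\ge1$,
of symmetric measurable functions $A:\R^n\times\R^n\to[\Lambda^{-1},\Lambda]$.
For any bounded measurable function $D$ on $\R^n\times\R^n$, put
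\[
\E_D(v,\varphi):=\int_{\R^n}\int_{\R^n}D(y,z)
\frac{(v(y)-v(z))(\varphi(y)-\varphi(z))}{|y-z|^{n+2s}}\,dy\,dz .
\]

\begin{defin}
Let $f\in L^1_{loc}(\Omega)$. A function $u\in W^{s,2}(\R^n)$ is a \emph{weak
solution} of \eqref{eq} if $\E_A(u,\varphi)=\int_\Omega f\varphi\,dy$ for every
$\varphi\in C_0^\infty(\Omega)$.
\end{defin}

\subsection{VMO coefficients}
The mean value and the mean oscillation of $A$ over a ball $B\subset\R^n$ are
\[
\overline A_B:=\frac1{|B|^2}\int_B\int_BA\,dy\,dz,\qquad
\omega_A(B):=\frac1{|B|^2}\int_B\int_B|A-\overline A_B|\,dy\,dz .
\]

\begin{defin}
The coefficient $A$ is \emph{$(\delta,R)$-BMO in $\Omega$} if
$\omega_A(B)\le\delta$ for all balls $B\Subset\Omega$ of radius at most $R$. It
is \emph{VMO in $\Omega$} if every $\delta>0$ admits such a radius $R>0$.
\end{defin}

Nowak's definitions in \cite{N2} also involve products of two different balls,
as well as nonsmooth test functions. They imply the definitions above.

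\subsection{Main results}
We prove the following results, which contain Theorems 1.1--1.4 of \cite{N2}.

\begin{thm}\label{thm:VMO}
Suppose that $A\in\mathcal L_0(\Lambda)$ is VMO in $\Omega$ and that
$u\in W^{s,2}(\R^n)$ is a weak solution of \eqref{eq}. Let $2\le p<\infty$ and
$s\le t<\min\{2s,1\}$. If $f\in L^{\frac{np}{n+(2s-t)p}}_{loc}(\Omega)$, then
$u\in W^{t,p}_{loc}(\Omega)$.
\end{thm}

This is a consequence of a quantitative statement.

\begin{thm}\label{thm:BMO}
For $\Lambda\ge1$ and $s\le t<\min\{2s,1\}$ there is
$\delta=\delta(n,s,t,\Lambda)>0$ with the following property. Suppose that
$A\in\mathcal L_0(\Lambda)$ is $(\delta,R)$-BMO in $\Omega$ for some $R>0$, and
that
\begin{equation}\label{q}
2\le p<\infty,\qquad q=\frac{np}{n+(2s-t)p},\qquad f\in L^q_{loc}(\Omega).
\end{equation}
Then every weak solution $u\in W^{s,2}(\R^n)$ of \eqref{eq} lies in
$W^{t,p}_{loc}(\Omega)$, and for open sets
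$\Omega'\Subset\Omega''\Subset\Omega$,
\begin{equation}\label{mainest}
\|u\|_{W^{t,p}(\Omega')}\le
C\left([u]_{W^{s,2}(\R^n)}+\|f\|_{L^q(\Omega'')}\right),
\end{equation}
where $C=C(n,s,t,\Lambda,R,p,\Omega',\Omega'')$.
\end{thm}

In terms of the integrability of $f$, Theorem \ref{thm:VMO} reads as follows.

\begin{cor}\label{cor}
Let $A$, $u$ and $t$ be as in Theorem \ref{thm:VMO}, and let
$f\in L^q_{loc}(\Omega)$ with $\frac{2n}{n+2(2s-t)}<q<\infty$. Then
$u\in W^{t,p}_{loc}(\Omega)$ for $p=\frac{nq}{n-(2s-t)q}$ if
$q<\frac n{2s-t}$, and for all $p\in(1,\infty)$ if $q\ge\frac n{2s-t}$.
Moreover, $f\in L^2_{loc}(\Omega)$ implies $u\in W^{t,2}_{loc}(\Omega)$.
\end{cor}

\subsection{Previous related results}
Kuusi, Mingione and Sire \cite{KMS} found that solutions of \eqref{eq} gain a
little differentiability even if $A$ is only measurable. Auscher, Bortz, Egert
and Saari \cite{ABES} gave a functional analytic proof of this fact. They
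exploit that the $2s$ derivatives in $\E_A$ can be shared unevenly between its
two arguments, and we use the same observation. Estimates in the whole range
$t<\min\{2s,1\}$ were obtained by Mengesha, Schikorra and Yeepo \cite{MSY} for
H\"older coefficients, through commutator estimates. Fall, Mengesha, Schikorra
and Yeepo \cite{FMSY} treated a class of continuous coefficients by freezing and
a fixed point argument, starting from the Calder\'on--Zygmund theory of the
frozen operator. In spirit, \cite{ABES,FMSY} are the works closest to ours.

For VMO coefficients the results above are due to Nowak \cite{N2}. His proof
builds on \cite{N1,KMS} and consists of comparison estimates, good-$\lambda$
inequalities, a covering argument in $\R^{2n}$ and two nested iterations. The
simplest earlier proof known to us is that of Diening and Nowak \cite{DN}, who
estimate a fractional sharp maximal function of $u$ pointwise. It relies on a
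Caccioppoli inequality, local boundedness, H\"older estimates for frozen
problems and an embedding theorem for Nikolskii spaces. It also covers the
fractional $p$-Laplacian, and it already has the two small improvements over
\cite{N2} visible above: only the sets $B\times B$ are needed, and $\delta$ is
independent of the integrability exponent. For data in divergence form see
\cite{BK,LWZ}.

Our contribution is thus the proof. Besides basic measure theory, it needs only
the Fourier description of $W^{s,2}$, the Sobolev inequality in that space and
the Hardy--Littlewood maximal theorem. It depends on the linearity of
\eqref{eq}, and we do not treat the variant for translation invariant
coefficients mentioned in \cite[Remark 1.5]{N2}.

\subsection{Approach}
Let $\phi_{x,r}$ be a bump function supported in $B_r(x)$. The numbers
$\E_1(u,\phi_{x,r})$ determine $u$ through a reproducing formula. If $a$ is the
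mean of $A$ over a fixed large multiple of $B_r(x)$, the equation gives
\begin{equation}\label{idea}
\E_1(u,\phi_{x,r})=\frac1a\int f\phi_{x,r}\,dy+\E_{1-A/a}(u,\phi_{x,r}).
\end{equation}
Inserting \eqref{idea} into the reproducing formula, we obtain $u=g+Pu$, where
$g$ is locally in $W^{t,p}$ and the linear operator $P$ comes from the last
term.

No cancellation is needed to estimate $P$. It is dominated by a composition of
two operators with explicit positive kernels, and these pass Schur's test when
$0<t<1$ and $0<2s-t<1$, respectively. This explains the range of $t$. Since the
test functions are smooth, smallness of $1-A/a$ in the mean is enough to make
$P$ small. As $P$ is small on $W^{s,2}$ as well, $u$ is the sum of the Neumann
series $\sum P^kg$, and we can estimate this series term by term. In particular,
no a priori regularity of $u$ is assumed and no bootstrap in $t$ or $p$ occurs.

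The individual devices are classical. The reproducing formula is Calder\'on's
\cite{C}. Estimating an operator through its action on bump functions is the
method of Frazier and Jawerth \cite{FJ}. Averaging a coefficient at the scale of
the function on which it acts is the idea behind paradifferential calculus
\cite{B,T}. The right-hand side is handled by Hedberg's argument \cite{H}.

\subsection{Brief outline of the paper}
Section \ref{sec:sob} lists the standard facts we use. Section \ref{sec:rep}
sets up the reproducing formula. The operator $P$ is estimated in Section
\ref{sec:freeze}, and the main results are deduced in Section \ref{sec:proofs}.

\subsection{Some notation}
We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $\chi_E$ for the
characteristic function of $E$. The exponents $t,p,q$ are as in Theorem
\ref{thm:BMO}. Constants $C$ depend only on $n,s,t,\Lambda,p$ unless their
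dependence is displayed. On $\HH:=\R^n\times(0,\infty)$ and on $\R^n\times\R^n$
we use the measures
\[
dm(x,r):=\frac{dx\,dr}{r},\qquad d\nu(y,z):=\frac{dy\,dz}{|y-z|^n}.
\]

\section{Fractional Sobolev spaces}\label{sec:sob}
For $\tau\in(0,1)$, $\gamma\in[1,\infty)$ and an open set $U\subset\R^n$, let
\[
d_\tau v(y,z):=\frac{|v(y)-v(z)|}{|y-z|^\tau},\qquad
[v]_{W^{\tau,\gamma}(U)}:=\|d_\tau v\|_{L^\gamma(U\times U,\nu)} .
\]
The space $W^{\tau,\gamma}(U)$ is the Banach space with norm
$\|v\|_{L^\gamma(U)}+[v]_{W^{\tau,\gamma}(U)}$. We abbreviate
\[
[v]:=[v]_{W^{s,2}(\R^n)} .
\]
For $v,\varphi\in W^{s,2}(\R^n)$ we have, by
\cite[Theorems 2.4 and 6.5, Proposition 3.4]{DPV},
\begin{gather}
\|v\|_{L^{2n/(n-2s)}(\R^n)}\le C(n,s)[v],\label{sobolev}\\
\E_1(v,\varphi)=\kappa\int_{\R^n}|\xi|^{2s}\,\widehat v(\xi)\,
\overline{\widehat\varphi(\xi)}\,d\xi,\label{fourier}
\end{gather}
where $\kappa=\kappa(n,s)>0$ and
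$\widehat v(\xi)=\int v(y)e^{-2\pi iy\cdot\xi}\,dy$. We also use that the
Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^\gamma(\R^n)$
for $\gamma>1$, see \cite[Chapter I]{S}. All our estimates of Sobolev seminorms
come from the next lemma.

\begin{lem}[Schur's test]\label{schur}
Let $k\ge0$ be measurable on the product of two $\sigma$-finite measure spaces
$(X,\alpha)$ and $(Y,\beta)$. Assume that $\int_Yk\,d\beta\le a$ a.e.\ on $X$
and $\int_Xk\,d\alpha\le b$ a.e.\ on $Y$. Then for $1\le\gamma<\infty$ and
measurable $G\ge0$ on $Y$,
\[
\Big\|\int_YkG\,d\beta\Big\|_{L^\gamma(\alpha)}\le
a^{1-1/\gamma}\,b^{1/\gamma}\|G\|_{L^\gamma(\beta)}.
\]
\end{lem}

\begin{proof}
H\"older's inequality gives
$(\int_YkG\,d\beta)^\gamma\le a^{\gamma-1}\int_YkG^\gamma\,d\beta$. Integrate
over $X$.
\end{proof}

\section{A reproducing formula}\label{sec:rep}
Fix a nonnegative radial function $\phi\in C_0^\infty(B_1)$ with
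$\phi\not\equiv0$. Then $\widehat\phi$ is real and radial, so after multiplying
$\phi$ by a constant we have
\begin{equation}\label{normal}
\kappa\int_0^\infty|r\xi|^{2s}\,\widehat\phi(r\xi)^2\,\frac{dr}r=1
\qquad\text{for all }\xi\ne0 .
\end{equation}
For $(x,r)\in\HH$ and $\sigma\in(0,1)$ define
\[
\phi_{x,r}(y):=r^{-n}\phi\Big(\frac{y-x}r\Big),\qquad
k_\sigma(x,r;y,z):=r^\sigma\,
\frac{|\phi_{x,r}(y)-\phi_{x,r}(z)|}{|y-z|^\sigma}.
\]

\begin{lem}\label{kernel}
For $\sigma\in(0,1)$, all $(x,r)\in\HH$ and all $y\ne z$,
\[
\int k_\sigma(x,r;\cdot,\cdot)\,d\nu\le C(n,s,\sigma),\qquad
\int k_\sigma(\cdot,\cdot;y,z)\,dm\le C(n,s,\sigma).
\]
\end{lem}

\begin{proof}
By scaling, the first integral equals $[\phi]_{W^{\sigma,1}(\R^n)}<\infty$.
Since $\int|\phi_{x,r}(y)-\phi_{x,r}(z)|\,dx\le C(n,s)\min\{1,|y-z|/r\}$, the
second one is at most
$C(n,s)\int_0^\infty\ell^{-\sigma}\min\{1,\ell\}\,\frac{d\ell}\ell<\infty$.
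\end{proof}

For a measurable function $c$ on $\HH$ we set
\[
Sc(y):=\int_\HH c(x,r)\,\phi_{x,r}(y)\,dm(x,r),\qquad
\|c\|_{\tau,\gamma}:=\|r^{-\tau}c\|_{L^\gamma(\HH,m)} .
\]
Small and large scales are estimated separately.

\begin{lem}\label{synth}
\textup{(i)} Let $\tau\in(0,1)$ and $\gamma\in[1,\infty)$. If $c$ vanishes for
$r\ge1$ and $\|c\|_{\tau,\gamma}<\infty$, then $Sc$ converges absolutely a.e.\
and
\[
\|Sc\|_{W^{\tau,\gamma}(\R^n)}\le C(n,s,\tau)\|c\|_{\tau,\gamma}.
\]
\textup{(ii)} Let $\lambda\in(0,1]$. If $c$ vanishes for $r<\lambda$ and
$|c(x,r)|\le Kr^{s-n/2}$, then $Sc$ converges absolutely everywhere and
\[
\|Sc\|_{W^{t,p}(B_1)}\le CK\lambda^{s-n/2-1}.
\]
\end{lem}

\begin{proof}
(i) By the inequalities of Minkowski, Young and H\"older,
\[
\big\|S|c|\big\|_{L^\gamma}\le
\|\phi\|_{L^1}\int_0^1\|c(\cdot,r)\|_{L^\gamma}\frac{dr}r
\le\tau^{-1}\|\phi\|_{L^1}\|c\|_{\tau,\gamma}.
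\]
Moreover $d_\tau(Sc)\le\int k_\tau\,r^{-\tau}|c|\,dm$, so Lemmas \ref{schur} and
\ref{kernel} bound the seminorm.

(ii) Since $n>2s$, we have
$|Sc|+|\nabla Sc|\le CK\int_\lambda^\infty r^{s-n/2}(1+r^{-1})\frac{dr}r
\le CK\lambda^{s-n/2-1}$. As $t<1$, this controls the norm in $W^{t,p}(B_1)$.
\end{proof}

The functions $c$ of interest arise from testing with $\phi_{x,r}$. Let
$v\in W^{s,2}(\R^n)$ and let $D$ be bounded. The Cauchy--Schwarz inequality and
$[\phi_{x,r}]=r^{-s-n/2}[\phi]$ give
\begin{equation}\label{crude}
r^{2s}|\E_D(v,\phi_{x,r})|\le C\|D\|_{L^\infty}\,r^{s-n/2}\,[v].
\end{equation}
For $\tau\in\{s,t\}$ we have $2s-\tau\in(0,1)$, and splitting
$|y-z|^{2s}=|y-z|^{2s-\tau}|y-z|^\tau$ gives
\begin{equation}\label{split}
r^{2s-\tau}|\E_D(v,\phi_{x,r})|\le
\int|D|\,k_{2s-\tau}(x,r;\cdot,\cdot)\,d_\tau v\;d\nu .
\end{equation}

\begin{lem}[reproducing formula]\label{repro}
For $v\in W^{s,2}(\R^n)$ let $c_v(x,r):=r^{2s}\E_1(v,\phi_{x,r})$. Then $Sc_v$
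converges absolutely a.e.\ and $v=Sc_v$.
\end{lem}

\begin{proof}
By \eqref{split} and Lemmas \ref{schur} and \ref{kernel},
$\|c_v\|_{s,2}<\infty$. Together with \eqref{crude} and Lemma \ref{synth}, this
gives absolute convergence. Hence
$v_j:=S(\chi_{\{1/j<r<j\}}c_v)\to Sc_v$ a.e. By \eqref{fourier}, the Fourier
transform of $c_v(\cdot,r)$ is
$\kappa|r\xi|^{2s}\widehat\phi(r\xi)\widehat v(\xi)$, so that
\[
\widehat{v_j}(\xi)=\widehat v(\xi)\;\kappa\int_{1/j}^j
|r\xi|^{2s}\,\widehat\phi(r\xi)^2\,\frac{dr}r .
\]
By \eqref{normal} and dominated convergence, $v_j\to v$ in $L^2(\R^n)$.
\end{proof}

\begin{lem}\label{data}
For $f\in L^q(\R^n)$, the function $F(x,r):=r^{2s}\int f\phi_{x,r}\,dy$
satisfies $\|F\|_{t,p}\le C\|f\|_{L^q}$.
\end{lem}

\begin{proof}
Put $\sigma:=2s-t$ and note that
$\frac1q=\frac1p+\frac\sigma n\le\frac12+\frac sn<1$. We may assume
$\|f\|_{L^q}=1$. Then
$r^{-t}|F(x,r)|\le Cr^\sigma\min\{\mathcal Mf(x),r^{-n/q}\}$. Splitting the
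integral at $\ell:=\mathcal Mf(x)^{-q/n}$, we get for a.e.\ $x$
\[
\int_0^\infty|r^{-t}F(x,r)|^p\,\frac{dr}r\le
C\big(\ell^{\sigma p}\mathcal Mf(x)^p+\ell^{-n}\big)=2C\,\mathcal Mf(x)^q .
\]
Now integrate in $x$ and apply the maximal theorem.
\end{proof}

\section{Freezing the coefficient at every scale}\label{sec:freeze}
The BMO condition enters the proof only through the following lemma.

\begin{lem}\label{small}
For each $\eps\in(0,1)$ there are $M\ge1$ and $\delta>0$, depending only on
$n,s,t,\Lambda,\eps$, with the following property. If
$A\in\mathcal L_0(\Lambda)$ and $\omega_A(B_{Mr}(x))\le\delta$, then
\[
D_{x,r}:=1-\frac A{a(x,r)},\qquad\text{where }a(x,r):=\overline A_{B_{Mr}(x)},
\]
satisfies $|D_{x,r}|\le\Lambda^2$ and
\[
\int|D_{x,r}|\,k_\sigma(x,r;\cdot,\cdot)\,d\nu\le\eps
\qquad\text{for }\sigma\in\{s,2s-t\}.
\]
\end{lem}

\begin{proof}
The first bound holds because $A$ and $a$ take values in
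$[\Lambda^{-1},\Lambda]$. For the second we may assume $(x,r)=(0,1)$, by
translation and scaling. As $M\to\infty$, the sets
\[
G_M:=\{(y,z)\in B_M\times B_M:|y-z|>1/M\}
\]
exhaust the complement of the diagonal. Since $k_\sigma(0,1;\cdot,\cdot)$ is
$\nu$-integrable, we can fix $M$ so that the complement of $G_M$ contributes at
most $\eps/2$, whatever $A$ is. On $G_M$ we have
$k_\sigma|y-z|^{-n}\le\|\phi\|_{L^\infty}M^{n+1}$. So $G_M$ contributes at most
$\|\phi\|_{L^\infty}M^{n+1}\Lambda|B_M|^2\delta$, which is below $\eps/2$ for
small $\delta$.
\end{proof}

Let $M$ and $\delta$ correspond to a number $\eps$ that will be fixed in a
moment, and assume that $A\in\mathcal L_0(\Lambda)$ satisfies
\begin{equation}\label{ass}
\omega_A(B)\le\delta\qquad\text{for all balls }B\subset B_3 .
\end{equation}
Then Lemma \ref{small} applies at every point $(x,r)$ of
$Q:=B_2\times(0,1/M)$. For $v\in W^{s,2}(\R^n)$ define
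\[
Tv(x,r):=\chi_Q(x,r)\,r^{2s}\,\E_{D_{x,r}}(v,\phi_{x,r}),\qquad Pv:=S(Tv).
\]
For an open set $U\subset\R^n$, let $T_Uv$ be defined like $Tv$, with
$D_{x,r}\chi_{U\times U}$ in place of $D_{x,r}$.

Let $(\tau,\gamma)$ be $(s,2)$ or $(t,p)$. We apply Schur's test to
\eqref{split}, with the kernel $\chi_Q|D_{x,r}|k_{2s-\tau}$. Its $\nu$-integrals
are at most $\eps$ by Lemma \ref{small}, and its $m$-integrals are at most
$C(n,s,t)\Lambda^2$ by Lemma \ref{kernel}. Since $\gamma\ge2$, we obtain
\[
\|T_Uv\|_{\tau,\gamma}\le C(n,s,t,\Lambda)\,\eps^{1/2}\,[v]_{W^{\tau,\gamma}(U)}.
\]
In view of Lemma \ref{synth}(i), we can now fix $\eps=\eps(n,s,t,\Lambda)$ such
that for both pairs $(\tau,\gamma)$,
\begin{equation}\label{half}
\|S(\chi_ZT_Uv)\|_{W^{\tau,\gamma}(\R^n)}\le\tfrac12[v]_{W^{\tau,\gamma}(U)}
\qquad\text{for all measurable }Z\subset\HH .
\end{equation}
This also fixes $M$ and $\delta$ in terms of $n,s,t,\Lambda$. The choice
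$U=\R^n$, $Z=\HH$ shows that $P$ is a contraction on $W^{s,2}(\R^n)$:
\begin{equation}\label{contr}
\|Pv\|_{W^{s,2}(\R^n)}\le\tfrac12[v].
\end{equation}
The counterpart of \eqref{contr} in $W^{t,p}$ holds locally, at the price of a
slightly larger ball.

\begin{prop}\label{local}
Assume \eqref{ass}. There is $N=N(n,s,t)>0$ such that for
$0<\rho<\rho+d\le1$ and $v\in W^{s,2}(\R^n)\cap W^{t,p}(B_{\rho+d})$,
\[
\|Pv\|_{W^{t,p}(B_\rho)}\le\tfrac12\|v\|_{W^{t,p}(B_{\rho+d})}+Cd^{-N}[v].
\]
\end{prop}

\begin{proof}
Let $0<\lambda\le d/4$, and put $U:=B_{\rho+d}$ and
$Z:=B_{\rho+\lambda}\times(0,\lambda)$. If $r<\lambda$ and $(x,r)\notin Z$, then
$\phi_{x,r}$ vanishes in $B_\rho$. Therefore $Pv=Sc_1+Sc_2+Sc_3$ in $B_\rho$,
where
\[
c_1:=\chi_{\{r\ge\lambda\}}Tv,\qquad c_2:=\chi_ZT_Uv,\qquad
c_3:=\chi_Z(Tv-T_Uv).
\]
By \eqref{crude} with Lemma \ref{synth}(ii), and by \eqref{half},
\[
\|Sc_1\|_{W^{t,p}(B_\rho)}\le C\lambda^{s-n/2-1}[v],\qquad
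\|Sc_2\|_{W^{t,p}(B_\rho)}\le\tfrac12[v]_{W^{t,p}(U)}.
\]
For $(x,r)\in Z$, the support of $\phi_{x,r}$ lies in $B_{\rho+d/2}$. A pair
$(y,z)$ contributes to $c_3(x,r)$ only if one of its points is in this support
and the other is outside $U$. Hence
\[
|c_3(x,r)|\le2\Lambda^2r^{2s}\int h\,\phi_{x,r}\,dy,\qquad
h(y):=\chi_U(y)\int_{|z-y|\ge d/2}\frac{|v(y)|+|v(z)|}{|y-z|^{n+2s}}\,dz .
\]
H\"older's inequality and \eqref{sobolev} give
$h\le C\chi_U\,d^{-2s}\big(|v|+d^{s-n/2}[v]\big)$. By Lemma \ref{synth}(i) and
Young's inequality, and since $t<2s$,
\[
\|Sc_3\|_{W^{t,p}(B_\rho)}\le C\|c_3\|_{t,p}\le C\lambda^{2s-t}\|h\|_{L^p}
\le C_1\lambda^{2s-t}d^{-2s}\big(\|v\|_{L^p(U)}+d^{s-n/2}[v]\big).
\]
Choose $\lambda:=\theta d^{2s/(2s-t)}$, where $\theta\in(0,\frac14]$ is a
constant with $C_1\theta^{2s-t}\le\frac12$. Then $\lambda\le d/4$, and adding
the three estimates proves the claim with
$N=\frac{2s}{2s-t}\left(\frac n2+1-s\right)$.
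\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:BMO}]
Let $\delta$ and $M$ be the constants fixed in Section \ref{sec:freeze}. In the
first two steps we assume that \eqref{ass} holds and that $L_Au=f$ in $B_3$,
with $f\in L^q(B_3)$ extended by zero. We prove that then
\begin{equation}\label{unit}
\|u\|_{W^{t,p}(B_{1/2})}\le C\big([u]+\|f\|_{L^q(B_3)}\big).
\end{equation}

\emph{Step 1: the function $g:=u-Pu$.} By \eqref{contr}, $g\in W^{s,2}(\R^n)$
and $[g]\le2[u]$. By Lemma \ref{repro}, $g=S(c_u-Tu)$. For $(x,r)\in Q$ we have
$\phi_{x,r}\in C_0^\infty(B_3)$, so the equation yields
\[
(c_u-Tu)(x,r)=\frac{r^{2s}\E_A(u,\phi_{x,r})}{a(x,r)}=\frac{F(x,r)}{a(x,r)},
\]
with $F$ as in Lemma \ref{data}. Outside $Q$ we have $Tu=0$. If $(x,r)\notin Q$
and $r<1/M$, then $|x|\ge2$ and $\phi_{x,r}$ vanishes in $B_1$. Consequently
\[
g=S(\chi_QF/a)+S(\chi_{\{r\ge1/M\}}c_u)\qquad\text{in }B_1 .
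\]
We bound the first term by Lemmas \ref{synth}(i) and \ref{data}, and the second
by \eqref{crude} and Lemma \ref{synth}(ii). The result is
\begin{equation}\label{g}
\|g\|_{W^{t,p}(B_1)}+[g]\le C\big([u]+\|f\|_{L^q(B_3)}\big).
\end{equation}

\emph{Step 2: the Neumann series.} By \eqref{contr},
\begin{equation}\label{neumann}
u-\sum_{j=0}^{k-1}P^jg=P^ku\longrightarrow0\quad\text{in }W^{s,2}(\R^n),
\qquad\text{and}\qquad[P^jg]\le2^{-j}[g].
\end{equation}
Fix $k\ge1$, and set $d:=\frac1{2k}$ and
$b_j:=\|P^jg\|_{W^{t,p}(B_{1-jd})}$ for $0\le j\le k$. By \eqref{g}, $b_0$ is
finite. Proposition \ref{local}, applied successively to
$g,Pg,\dots,P^{k-1}g$, shows that every $b_j$ is finite and that
\[
2^jb_j\le2^{j-1}b_{j-1}+Ck^N[g]\qquad(1\le j\le k).
\]
Adding these inequalities, we find
\[
\|P^kg\|_{W^{t,p}(B_{1/2})}=b_k\le
2^{-k}\big(\|g\|_{W^{t,p}(B_1)}+Ck^{N+1}[g]\big).
\]
Thus $\sum_kP^kg$ converges absolutely in $W^{t,p}(B_{1/2})$. Its sum is $u$ by
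\eqref{neumann}, and \eqref{unit} follows from \eqref{g}.

\emph{Step 3: general domains.} We return to the hypotheses of the theorem.
Choose $\rho>0$ with
$3\rho<\min\{R,\operatorname{dist}(\Omega',\R^n\setminus\Omega'')\}$. For
$x_0\in\overline{\Omega'}$, the functions
\[
u(x_0+\rho y),\qquad A(x_0+\rho y,x_0+\rho z),\qquad\rho^{2s}f(x_0+\rho y)
\]
satisfy the assumptions made for \eqref{unit}. Hence
$\|u\|_{W^{t,p}(B_{\rho/2}(x_0))}$ is bounded by the right-hand side of
\eqref{mainest}. Cover $\overline{\Omega'}$ by finitely many balls
$B_{\rho/4}(x_i)$ with $x_i\in\overline{\Omega'}$. This bounds
$\|u\|_{L^p(\Omega')}$. Any two points of $\Omega'$ at distance less than
$\rho/4$ lie in a common ball $B_{\rho/2}(x_i)$, so that
\[
[u]_{W^{t,p}(\Omega')}^p\le\sum_i[u]_{W^{t,p}(B_{\rho/2}(x_i))}^p
+C\rho^{-tp}\|u\|_{L^p(\Omega')}^p .
\]
This proves \eqref{mainest}, and with it $u\in W^{t,p}_{loc}(\Omega)$.
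\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VMO}]
For the number $\delta$ of Theorem \ref{thm:BMO}, the VMO condition provides
some $R>0$ such that $A$ is $(\delta,R)$-BMO in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $q<\frac n{2s-t}$, the stated exponent $p$ is larger than $2$ and satisfies
\eqref{q}, so Theorem \ref{thm:VMO} applies. If $q\ge\frac n{2s-t}$, then
$\frac{np}{n+(2s-t)p}<q$ for all finite $p$, and the same theorem covers every
$p\ge2$. For $1<p<2$, pick $t'\in(t,\min\{2s,1\})$ with
$\frac{2n}{n+2(2s-t')}\le q$, so that $u\in W^{t',2}_{loc}(\Omega)$. Since
$d_tu=|y-z|^{t'-t}d_{t'}u$ and positive powers of $|y-z|$ are $\nu$-integrable
on bounded sets, H\"older's inequality gives $u\in W^{t,p}_{loc}(\Omega)$. The
last assertion is the case $p=2$ of Theorem \ref{thm:VMO}, because
$\frac{2n}{n+2(2s-t)}<2$.
\end{proof}

\begin{thebibliography}{99}

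\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Nonlocal
self-improving properties: a functional analytic approach}, Tunis. J. Math.
\textbf{1} (2019), 151--183.

\bibitem{B} J.-M. Bony, \emph{Calcul symbolique et propagation des
singularit\'es pour les \'equations aux d\'eriv\'ees partielles non
lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 209--246.

\bibitem{BK} S.-S. Byun and K. Kim, \emph{$L^q$ estimates for nonlocal
$p$-Laplacian type equations with BMO kernel coefficients in divergence form},
arXiv:2303.08517.

\bibitem{C} A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the
complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012),
521--573.

\bibitem{DN} L. Diening and S. Nowak, \emph{Calder\'on--Zygmund estimates for
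the fractional $p$-Laplacian}, Ann. PDE \textbf{11} (2025); arXiv:2303.02116.

\bibitem{FMSY} M. M. Fall, T. Mengesha, A. Schikorra and S. Yeepo,
\emph{Calder\'on--Zygmund theory for non-convolution type nonlocal equations
with continuous coefficient}, Partial Differ. Equ. Appl. \textbf{3} (2022);
arXiv:2109.04879.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and
decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990),
34--170.

\bibitem{H} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc.
Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, \emph{Nonlocal self-improving
properties}, Anal. PDE \textbf{8} (2015), 57--114.

\bibitem{LWZ} Z. Li, L. Wang and C. Zhou, \emph{$H^{s,p}$ estimates for weak
solutions of fractional nonlocal equations in divergence form},
arXiv:2611.07606.

\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calder\'on--Zygmund
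type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math.
\textbf{383} (2021); arXiv:2001.11944.

\bibitem{N1} S. Nowak, \emph{Regularity theory for nonlocal equations with VMO
coefficients}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{40}
(2023), 61--132.

\bibitem{N2} S. Nowak, \emph{Improved Sobolev regularity for linear nonlocal
equations with VMO coefficients}, Math. Ann. \textbf{385} (2023), 1323--1378;
arXiv:2108.02856.

\bibitem{S} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem{T} M. E. Taylor, \emph{Tools for PDE}, Mathematical Surveys and
Monographs, vol. 81, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
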